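\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\qGq}{\langle\bar qg_s\sigma Gq\rangle}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\arraystretch}{1.3}
\begin{document}

\begin{center}
{\large\bf Isospin splittings of the color singlet-singlet type pentaquark states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct local currents with exact isospin, spin and parity for all fourteen S-wave $\bar D^{(*)}\Sigma_c^{(*)}$ pentaquark states. At finite charm mass, and with at most one vacuum gluon exchanged between quark lines, we reduce their QCD sum rules to four universal spectral densities with rational coefficients. The largest density is common to all the states. We prove that three inequalities among the other densities imply that the $I=\frac32$ state is heavier than its $I=\frac12$ partner in all seven channels, and that every $I=\frac32$ state is heavier than both $I=\frac12$ $\bar D^*\Sigma_c$ states. We verify the inequalities numerically with condensates up to dimension 13. If the $P_c(4440)$ is a $\bar D^*\Sigma_c$ state, the sum rule therefore puts the isospin cousin of the $P_c(4312)$ above $4.44$ GeV, whereas the existing prediction is $4.33^{+0.09}_{-0.08}$ GeV. We also obtain all fourteen masses from one set of parameters.
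\end{abstract}

\section{Introduction}

The LHCb collaboration reported hidden-charm pentaquark candidates in the $J/\psi p$ spectrum in 2015 \cite{LHCb1}, and resolved the narrow $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ in 2019 \cite{LHCb2}. The broad $P_c(4380)$ awaits confirmation. The nearby $\bar D^{(*)}\Sigma_c^{(*)}$ thresholds suggest two color-singlet clusters, which form seven S-wave spin channels \cite{Liu}. Each channel can have isospin $I=\frac12$ or $\frac32$.

The QCD sum rules \cite{SVZ,RRY} were applied to such configurations in Refs.~\cite{Chen,Wang18}, among others. The closest work to ours is that of Wang, Wang, Yu and Xin \cite{WWYX}, who separated the isospins in four channels. They assigned the $I=\frac12$ states to the four $P_c$ candidates and found $I=\frac32$ cousins that are $20$, $30$, $30$ and $160$ MeV heavier. These masses are the input of the later decay calculations \cite{Decay1,Decay2}. Each mass, however, has an error of $70$--$90$ MeV and comes from its own set of parameters. Ref.~\cite{WWYX} remarks that the ordering persists for equal parameters, but does not quantify or explain it.

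Here we study the splitting directly, in all seven channels. We identify the terms of the operator product expansion (OPE) that distinguish the isospins, calculate them in closed form, and derive mass inequalities from which the dominant terms drop out.

Several ingredients are known. Currents made of upper Dirac components were used for heavy baryons in Ref.~\cite{GKY}, and the forward-time correlation function is that of Ref.~\cite{JKO}. The Pauli factors and color-magnetic matrix elements of $qqqc\bar c$ states appear in quark models \cite{TT,Wu}, where the $I=\frac32$ configurations are known to be more repulsive, with couplings fitted to hadron masses. In the present work the corresponding strengths follow from the condensates. Correlated splittings and quark-exchange terms were recently studied for pentaquarks with three or more heavy quarks \cite{Ozdem}.

Sect.~2 derives the sum rules and the inequalities, Sect.~3 evaluates them, and Sect.~4 concludes.

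\section{QCD sum rules for the fourteen isospin eigenstates}

\subsection{Currents and correlation functions}

Let $P=(1+\gamma^0)/2$, and introduce the two-component fields $q=(Pu,Pd)$, $Q=Pc$ and $\tilde Q=PC\bar c^{\,T}$. We label the light quark of the meson cluster by 1, those of the baryon cluster by 2 and 3, the charm quark by 4 and the antiquark by 5. The currents are
\begin{equation}\label{cur}
J^\alpha_I=\chi^\alpha_{s_1\cdots s_5}\,\phi^I_{f_1f_2f_3}\,
\big[\tilde Q^l_{s_5}q^l_{f_1s_1}\big]\big[\varepsilon^{ijk}q^i_{f_2s_2}q^j_{f_3s_3}Q^k_{s_4}\big],
\end{equation}
\begin{equation}
\phi^{1/2}=\frac{uud+udu-2duu}{\sqrt6},\qquad \phi^{3/2}=\frac{uud+udu+duu}{\sqrt3}.
\end{equation}
The Clebsch--Gordan tensor $\chi^\alpha$ couples $(23)$ to spin 1, $(234)$ to $S_B=\frac12$ or $\frac32$, $(15)$ to $S_M=0$ or $1$, and $S_M,S_B$ to the total spin $J$. The seven channels $\alpha$ are listed in Table~\ref{spin}. At zero three-momentum, $J^\alpha_I$ couples only to states with isospin $I$, spin $J$ and negative parity.

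These flavor tensors correct those printed in Refs.~\cite{WWYX,Decay2}, which are proportional to $u(ud)-\sqrt2\,d(uu)$ and $\sqrt2\,u(ud)+d(uu)$. The normalized isotriplet of diquark fields is $(uu,\sqrt2\,ud,dd)$, so the printed currents are not isospin eigenstates. For example, the raising operation $d\to u$ sends the first to $(1-\sqrt2)\,u(uu)\neq0$. The admixture of the wrong isospin is $2$--$3\%$ of the squared flavor norm.

For Euclidean time $t>0$ we write
\begin{equation}\label{corr}
\Pi^\alpha_I(t)=\int d^3x\,\langle J^\alpha_I(t,\vec x)J_I^{\alpha\dagger}(0)\rangle=\int d\omega\,e^{-\omega t}\rho^\alpha_I(\omega).
\end{equation}
With $s=\omega^2$, the Borel parameter $T^2$ and the continuum threshold $s_0$, the sum-rule mass is
\begin{equation}\label{mass}
(M^\alpha_I)^2=\frac{\int_{4m_c^2}^{s_0}ds\,s\,\rho^\alpha_I\,e^{-s/T^2}}{\int_{4m_c^2}^{s_0}ds\,\rho^\alpha_I\,e^{-s/T^2}}.
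\end{equation}
The density $\rho$ plays the role of the negative-parity combination $\sqrt s\rho^1+\rho^0$ of Ref.~\cite{WWYX}. As in that work, we use leading-order Wilson coefficients and vacuum saturation, and neglect the light-quark masses and $c\bar c$ annihilation.

Let $|\Psi\rangle$ be the normalized color-spin-flavor tensor in Eq.~\eqref{cur}, and let $P_{ij}$ exchange the quarks $i$ and $j$. Since $P_{23}|\Psi\rangle=-|\Psi\rangle$, Wick's theorem gives, up to a common constant,
\begin{equation}\label{wick}
\Pi^\alpha_I(t)=\int d^3x\,\langle\Psi|\,\langle S_1\otimes\cdots\otimes S_5\rangle_{\rm vac}\,(1-P_{12}-P_{13})|\Psi\rangle,
\end{equation}
where the $S_i$ are the projected propagators in the vacuum fields.

\subsection{The terms that distinguish the isospins}

We first show that \emph{every local derivative-free $qqqc\bar c$ current with $I=\frac32$, covariant or not, has an $I=\frac12$ twin with the same OPE, apart from gluon exchange between quark lines.}

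The coefficient tensor of a current is antisymmetric in the light quarks and lies in $\mathcal D\otimes V_I$. Here $\mathcal D$ carries the Dirac indices, and $V_I$ is the space of color-singlet color-flavor tensors with isospin $(I,\frac12)$. Under permutations of the light quarks, the three color singlets form the representation $[1^3]\oplus[21]$. The flavor tensors form $[3]$ for $I=\frac32$ and $[21]$ for $I=\frac12$. Therefore
\begin{equation}
V_{3/2}=[1^3]\oplus[21],\qquad V_{1/2}=[1^3]\oplus[21]\oplus[21]\oplus[3].
\end{equation}
There is thus an isometry from $V_{3/2}$ into $V_{1/2}$ that commutes with the permutations. It maps the given current to an $I=\frac12$ current with the same Lorentz structure. Without gluon exchange, the product of propagators acts only on $\mathcal D$ and commutes with the isometry. The two correlation functions are then equal, as claimed.

A splitting produced by the perturbative term or by powers of $\qq$ can therefore be removed by another choice of current. We shall see that the currents \eqref{cur} have no such splitting.

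\subsection{Operator product expansion}

We use Euclidean notation, with $x^2=t^2+r^2$ and $r=|\vec x|$, and define
\begin{equation}
b=-\frac{\qq}{12},\quad m_0^2=\frac{\qGq}{\qq},\quad \G=\langle g_s^2GG\rangle,\quad
D_n=\frac{1}{4\pi^2}\Big(\frac{m_c}{x}\Big)^{n+1}K_{n+1}(m_cx).
\end{equation}
Since $P\!\not\!x\,P=tP$, the color-diagonal parts of the standard fixed-point-gauge propagators \cite{RRY,NSVZ,Wang18} become multiples of the unit spin matrix. For the light and heavy lines they are
\begin{align}
\ell&=\frac{t}{2\pi^2x^4}+b\Big(1-\frac{m_0^2x^2}{16}+\frac{\G x^4}{2304}\Big),\nonumber\\
h&=m_cD_0+tD_1+\frac{\G m_c}{576}\big(6D_{-2}-m_ctD_{-2}-m_c^2D_{-3}\big).
\end{align}

Let $\Omega=\,\not\!\!D^2-D^2=\frac12g_s\sigma_{\mu\nu}G^a_{\mu\nu}t^a$, with $t^a=\lambda^a/2$. The one-gluon part of the charm propagator is $\frac12m_cD_{-1}\Omega+\frac14D_0\{\not\!x,\Omega\}$, and that of a light quark is its massless limit. In terms of the chromomagnetic and chromoelectric fields, the projection is
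\begin{equation}\label{oneg}
g_st^a\,\vec\sigma\cdot\big(u\,\vec{\mathcal B}^a\pm w\,\vec x\times\vec{\mathcal E}^a\big),
\end{equation}
\begin{equation}
u_c=\frac{m_cD_{-1}+tD_0}{2},\qquad w_c=\frac{D_0}{2},\qquad u_q=\frac{t}{8\pi^2x^2},\qquad w_q=\frac1{8\pi^2x^2}.
\end{equation}
The sign is a convention common to all lines and drops out. On line 5, $t^a$ is replaced by $-t^{aT}$.

The gluon in Eq.~\eqref{oneg} can be paired in two ways, and both lead to the operator
\begin{equation}
H_{ij}=-\lambda_i\cdot\lambda_j\;\vec\sigma_i\cdot\vec\sigma_j .
\end{equation}
First, it can pair with the gluon of another line. We have $\langle g_s^2\mathcal B^a_k\mathcal B^b_l\rangle=\langle g_s^2\mathcal E^a_k\mathcal E^b_l\rangle=\G\delta^{ab}\delta_{kl}/96$ and $\langle\mathcal E\mathcal B\rangle=0$. After averaging over the direction of $\vec x$, the lines $i,j$ contribute
\begin{equation}\label{pair1}
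-\frac{\G}{384}\Big(u_iu_j+\frac23r^2w_iw_j\Big)H_{ij}.
\end{equation}
Second, it can pair with the soft quark fields of a light line. Covariance gives $\langle S_{\rm soft}\,g_sG^a_{\mu\nu}\rangle=a\,t^a\sigma_{\mu\nu}$. Tracing with $\frac12t^a\sigma_{\mu\nu}$ gives $96a=-\langle\bar q\Omega q\rangle=6bm_0^2$. The electric components vanish between the projectors $P$, so a soft line $i$ and an emitting line $j$ contribute
\begin{equation}\label{pair2}
-\frac{bm_0^2}{64}\,u_jH_{ij}.
\end{equation}

Summing over the pairs of lines, we can replace the vacuum average in Eq.~\eqref{wick} by $F_0-\sum_{i=1}^3F_iO_i$, where
\begin{equation}
O_1=H_{12}+H_{13}+H_{23},\qquad O_2=\sum_{j=1}^3(H_{j4}+H_{j5}),\qquad O_3=H_{45},
\end{equation}
\begin{align}
F_0&=\ell^3h^2,\nonumber\\
F_1&=\ell h^2\Big[\frac{bm_0^2}{32}u_q+\frac{\G}{384}\Big(u_q^2+\frac23r^2w_q^2\Big)\Big],\nonumber\\
F_2&=\ell^2h\Big[\frac{bm_0^2}{64}u_c+\frac{\G}{384}\Big(u_qu_c+\frac23r^2w_qw_c\Big)\Big],\nonumber\\
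F_3&=\ell^3\,\frac{\G}{384}\Big(u_c^2+\frac23r^2w_c^2\Big).\label{F}
\end{align}
Following Ref.~\cite{WWYX}, we count $m_0^2$ as $\mathcal O(\alpha_s^{1/2})$ and $\G$ as $\mathcal O(\alpha_s)$, and expand these products through $\mathcal O(\alpha_s)$. This gives condensates up to dimension 13. Two kinds of terms generated by the standard propagators are left out. One is the small $g_s^2\qq^2$ correction to $\ell$, which would change only $F_0$. The other is the part of $\qGq^2$ with two exchanged gluons, which starts at dimension 10.

Define $\rho_i$ by $\int d^3x\,F_i=\int d\omega\,e^{-\omega t}\rho_i(\omega)$. The $O_i$ commute with the permutations, and $P_{12}$ and $P_{13}$ contribute equally. Hence
\begin{equation}\label{master}
\boxed{\ \rho^\alpha_I=N\,\big(\rho_0-C_1\rho_1-C_2\rho_2-C_3\rho_3\big)\ }
\end{equation}
with $N=\langle\Psi|1-2P_{12}|\Psi\rangle$ and $NC_i=\langle\Psi|O_i(1-2P_{12})|\Psi\rangle$. The factor $N$ cancels in Eq.~\eqref{mass}, so the mass depends on spin and isospin only through $C_1$, $C_2$ and $C_3$.

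\subsection{The coefficients}

Write $P_{12}=P^fP^cP^s$ for the exchanges of flavor, color and spin. The flavor factor $f=\langle P^f\rangle$ is $1$ for $I=\frac32$ and $-\frac12$ for $I=\frac12$. In color space $\langle P^c\rangle=\frac13$, and
\begin{equation}
\langle\lambda_i\cdot\lambda_jP^c\rangle=
\begin{cases}
-16/9,& ij=15,\,25,\\
-8/9,& ij=13,\,23,\,14,\,24,\,34,\\
+16/9,& ij=12,\\
+8/9,& ij=35,\,45.
\end{cases}
\end{equation}
In the first two cases the pair lies within one cluster of the bra or of the exchanged ket. The third follows from $\lambda_1\cdot\lambda_2=2P^c-\frac23$. The fourth follows because $\lambda_1+\lambda_5$ annihilates the bra.

In spin space $P^s=\frac12(1+\vec\sigma_1\cdot\vec\sigma_2)$. It obeys $(\vec\sigma_1+\vec\sigma_2)P^s=\vec\sigma_1+\vec\sigma_2$ and $\vec\sigma_1\cdot\vec\sigma_2P^s=2-P^s$. Set
\begin{equation}
s_{ij}=\langle\vec\sigma_i\cdot\vec\sigma_j\rangle,\quad q_{ij}=\langle\vec\sigma_1\cdot\vec\sigma_2\;\vec\sigma_i\cdot\vec\sigma_j\rangle,\quad \xi=s_{12}=s_{25},\quad \eta=s_{14}=s_{45}.
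\end{equation}
Using $s_{23}=1$ and the symmetry $2\leftrightarrow3$, we obtain
\begin{align}
N&=1-\tfrac13f(1+\xi),\nonumber\\
NC_1&=\tfrac83+\tfrac{32}9f(1-\xi),\nonumber\\
NC_2&=\tfrac{16}3(s_{15}+s_{24})-\tfrac89f\,(3\xi+2\eta+4s_{15}+3s_{24}+q_{34}-q_{35}),\nonumber\\
NC_3&=\tfrac89f(\eta+q_{45}).\label{C}
\end{align}

The spin averages follow from the projection theorem. Put $y=\vec S_M\cdot\vec S_B$.
\begin{itemize}
\item For $S_M=0$, we have $\langle\vec\sigma_1\rangle=0$ and $\langle\sigma_1^k\sigma_5^l\rangle=-\delta^{kl}$. For $S_M=1$, both $\vec\sigma_1$ and $\vec\sigma_5$ project to $\vec S_M$.
\item For $S_B=\frac12$, the vectors $\vec\sigma_2$, $\vec\sigma_4$ and $\vec\sigma_2(\vec\sigma_3\cdot\vec\sigma_4)$ project to $\frac43\vec S_B$, $-\frac23\vec S_B$ and $-\frac{14}3\vec S_B$. Rank-two tensors vanish, so $q_{35}=s_{15}/3$ and $q_{45}=s_{15}s_{24}/3$.
\item For $S_B=\frac32$, these three vectors all project to $\frac23\vec S_B$. If also $S_M=1$, then $\xi=\frac23y$. Squaring $4y=(\vec\sigma_1+\vec\sigma_5)\cdot(\vec\sigma_2+\vec\sigma_3+\vec\sigma_4)$ then gives $q_{35}=q_{45}=3\xi^2+\xi-3$.
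\end{itemize}
The averages are collected in Table~\ref{spin} and the coefficients in Table~\ref{coef}.

As a check, take $I=\frac32$ and $J=\frac52$. The light quarks are symmetric in spin and flavor, so they form a color singlet, and the current is identical to a local $J/\psi\,\Delta$ current. Eq.~\eqref{C} gives $(C_1,C_2,C_3)=(8,0,\frac{16}3)$, the values for a $\Delta$ and a $J/\psi$.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|ccccccc|}\hline
$\alpha$&Clusters&$J^P$&$\xi$&$\eta$&$s_{15}$&$s_{24}$&$q_{34}$&$q_{35}$&$q_{45}$\\\hline
1&$\bar D\Sigma_c$&$\frac12^-$&0&0&$-3$&$-2$&0&$-1$&2\\
2&$\bar D\Sigma_c^*$&$\frac32^-$&0&0&$-3$&1&0&$-1$&$-1$\\
3&$\bar D^*\Sigma_c$&$\frac12^-$&$-\frac43$&$\frac23$&1&$-2$&$\frac{14}3$&$\frac13$&$-\frac23$\\
4&$\bar D^*\Sigma_c$&$\frac32^-$&$\frac23$&$-\frac13$&1&$-2$&$-\frac73$&$\frac13$&$-\frac23$\\
5&$\bar D^*\Sigma_c^*$&$\frac12^-$&$-\frac53$&$-\frac53$&1&1&$-\frac53$&$\frac{11}3$&$\frac{11}3$\\
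6&$\bar D^*\Sigma_c^*$&$\frac32^-$&$-\frac23$&$-\frac23$&1&1&$-\frac23$&$-\frac73$&$-\frac73$\\
7&$\bar D^*\Sigma_c^*$&$\frac52^-$&1&1&1&1&1&1&1\\\hline
\end{tabular}
\caption{The seven channels and their spin averages.}\label{spin}
\end{table}

\begin{table}[ht]\centering
\begin{tabular}{|c|cccc|cccc|c|}\hline
&\multicolumn{4}{c|}{$I=\frac12$}&\multicolumn{4}{c|}{$I=\frac32$}&\\
$\alpha$&$N$&$C_1$&$C_2$&$C_3$&$N$&$C_1$&$C_2$&$C_3$&$\vec R_{3/2}-\vec R_{1/2}$\\\hline
1&$\frac76$&$\frac{16}{21}$&$-\frac{88}3$&$-\frac{16}{21}$&$\frac23$&$\frac{28}3$&$-\frac{52}3$&$\frac83$&$\frac{12}7(5,17,31)$\\
2&$\frac76$&$\frac{16}{21}$&$-\frac{256}{21}$&$\frac8{21}$&$\frac23$&$\frac{28}3$&$-\frac{16}3$&$-\frac43$&$\frac{12}7(5,14,22)$\\
3&$\frac{17}{18}$&$-\frac{80}{51}$&$-\frac{296}{51}$&0&$\frac{10}9$&$\frac{148}{15}$&$-\frac{68}{15}$&0&$\frac{108}{85}(9,19,29)$\\
4&$\frac{23}{18}$&$\frac{112}{69}$&$-\frac{16}3$&$\frac8{23}$&$\frac49$&$\frac{26}3$&$-\frac{16}3$&$-2$&$\frac{54}{23}(3,6,8)$\\
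5&$\frac89$&$-\frac73$&$\frac{26}3$&$-1$&$\frac{11}9$&$\frac{328}{33}$&$\frac{448}{33}$&$\frac{16}{11}$&$\frac{27}{11}(5,12,20)$\\
6&$\frac{19}{18}$&$-\frac{16}{57}$&$\frac{704}{57}$&$\frac{24}{19}$&$\frac89$&$\frac{29}3$&$\frac{20}3$&$-3$&$\frac{27}{19}(7,10,10)$\\
7&$\frac43$&2&12&$-\frac23$&$\frac13$&8&0&$\frac{16}3$&$(6,0,0)$\\\hline
\end{tabular}
\caption{The coefficients in Eq.~\eqref{master}. The vector $\vec R$ is defined in Eq.~\eqref{kappa}.}\label{coef}
\end{table}

\subsection{Mass inequalities}

For $i=0,\dots,3$ define
\begin{equation}
A_i=\int_{4m_c^2}^{s_0}ds\,\rho_i\,e^{-s/T^2},\qquad B_i=\int_{4m_c^2}^{s_0}ds\,s\,\rho_i\,e^{-s/T^2},\qquad W_i=M^2A_i-B_i .
\end{equation}
All fourteen sum rules then take the form
\begin{equation}\label{formula}
(M^\alpha_I)^2=\frac{B_0-C_1B_1-C_2B_2-C_3B_3}{A_0-C_1A_1-C_2A_2-C_3A_3}.
\end{equation}
Equivalently, $M^\alpha_I$ is a zero of
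\begin{equation}\label{Phi}
\Phi^\alpha_I(M)=-W_0+\sum_{i=1}^3C_iW_i=-W_0+\vec R^\alpha_I\cdot\vec\kappa,
\end{equation}
where
\begin{equation}\label{kappa}
\vec R=(C_1,\ 2C_1+C_2,\ 3C_1+2C_2+C_3),\qquad \vec\kappa=(W_1-2W_2+W_3,\ W_2-2W_3,\ W_3).
\end{equation}

We allow $s_0$, $T^2$ and the energy scale to be constants or functions of $M$, such as $\sqrt{s_0}=M+0.65$ GeV, provided that the same rule is used for every state. We require the rule to determine the masses: in the mass range considered, $\Phi^\alpha_I$ is positive below $M^\alpha_I$ and negative above it. For constant parameters this is just the positivity of the denominator in Eq.~\eqref{formula}, that is, of the squared pole residue.

Our main result is the following. \emph{Suppose that}
\begin{equation}\label{cone}
\kappa_1>0,\qquad\kappa_2>0,\qquad\kappa_3>0
\end{equation}
\emph{at the $I=\frac12$ mass under comparison. Then, whatever $\rho_0$ is,}
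\begin{align}
M^\alpha_{3/2}&>M^\alpha_{1/2}\qquad(\alpha=1,\dots,7),\label{ord1}\\
M^\alpha_{3/2}&>M^\beta_{1/2}\qquad(\alpha=1,\dots,7;\ \ \beta=1,\dots,4).\label{ord2}
\end{align}

To prove it, evaluate Eq.~\eqref{Phi} at $M=M^\beta_{1/2}$, where $\Phi^\beta_{1/2}$ vanishes. Subtracting the two equations removes $W_0$:
\begin{equation}\label{diff}
\Phi^\alpha_{3/2}(M^\beta_{1/2})=(\vec R^\alpha_{3/2}-\vec R^\beta_{1/2})\cdot\vec\kappa .
\end{equation}
For $\alpha=\beta$ this is positive by the last column of Table~\ref{coef}. For any $\alpha$ and $\beta\le4$, the same table gives, component by component,
\begin{equation}
\vec R^\alpha_{3/2}\ \ge\ \Big(8,\ \frac43,\ -4\Big)\ >\ \Big(\frac{112}{69},\ -\frac{48}{23},\ -\frac{376}{69}\Big)\ \ge\ \vec R^\beta_{1/2},
\end{equation}
so Eq.~\eqref{diff} is again positive. In both cases the zero of $\Phi^\alpha_{3/2}$ lies above $M^\beta_{1/2}$, which proves the inequalities. The splittings were not assumed to be small.

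\section{Numerical results and discussions}

We use the inputs of Ref.~\cite{WWYX}. These are $m_c(m_c)=1.275$ GeV and, at $\mu=1$ GeV, $\qq=-(0.24\pm0.01\ {\rm GeV})^3$, $m_0^2=0.8\pm0.1\ {\rm GeV}^2$ and $\langle\frac{\alpha_s}\pi GG\rangle=(0.33\ {\rm GeV})^4$. For all states we take $\mu=2.3$ GeV and $\sqrt{s_0}=5.06$ GeV, the values chosen there for the $I=\frac12$ $\bar D\Sigma_c^*$ state. The evolution formulas of that paper give
\begin{equation}
m_c=1.10\ {\rm GeV},\quad \qq=-0.01746\ {\rm GeV}^3,\quad m_0^2=0.659\ {\rm GeV}^2,\quad \G=0.468\ {\rm GeV}^4 .
\end{equation}

The moments were evaluated by hand as follows, in units $m_c=1$. The large-argument series of the Bessel functions, taken to at most five terms, expresses each $F_i$ through the functions $(t/x)^kx^{-n-3}e^{-2x}$. Putting $z=t/x$ and writing $x^{-n}e^{-2x}$ as a Laplace integral, one finds their spectral densities,
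\begin{equation}
\frac{4\pi}{\Gamma(n)}\int_{2/\omega}^1dz\,z^k\sqrt{1-z^2}\,(z\omega-2)^{n-1},
\end{equation}
continued analytically for $n\le0$. Extra factors of $t$ and $x^2$ can also be treated exactly: they act as $\partial_\omega$ and $\partial_\omega^2+\frac3\omega\partial_\omega$, the latter on an $O(4)$-invariant function. We used this rule, as an approximation, for the few small terms of dimensions 11 and 13 that have $n\le-2$.

Each condensate term of $\omega\rho_i$ is $E^{n+1/2}$ times a smooth factor, where $E=\omega-2$. We interpolate this factor by a cubic through $E=0,1,2,3$. For example, the $\qGq$ term of $\rho_1$ has $n=4$ and the values $1$, $0.901$, $0.961$, $1.083$. With $\tau=1/T^2$ and $E_0=\sqrt{s_0}-2$, the remaining integrals follow from a stable downward recursion:
\begin{equation}
v_n=\int_0^{E_0}\frac{dE\,E^{n+1/2}}{\Gamma(n+\frac32)}\,e^{-\tau\omega^2},\qquad
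v_{n-1}=\frac{E_0^{n+1/2}e^{-\tau s_0}}{\Gamma(n+\frac32)}+4\tau v_n+(2n+3)\tau v_{n+1}.
\end{equation}
The $\qq^2\qGq$ term of $\rho_2$ provides a test, because two-body phase space gives its smooth factor exactly as $(1+E/4)^{3/2}$. At $E=1,2,3$ this equals $1.398$, $1.837$, $2.315$, and the series gives $1.398$, $1.834$, $2.31$. We estimate the accuracy of the total moments at $1$--$2\%$; this is not a rigorous error bound. The entries of dimensions 11 and 13 are less accurate. The results are in Table~\ref{mom}.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|rr|rr|rr|rr|}\hline
Dim.&Term&$A_0$&$B_0$&$A_1$&$B_1$&$A_2$&$B_2$&$A_3$&$B_3$\\\hline
0&1&144&3074&&&&&&\\
3&$\qq$&734&14250&&&&&&\\
4&$\G$&$-4$&$-76$&2.18&40.3&0.91&17.4&0.37&7.4\\
5&$\qGq$&$-289$&$-5014$&12.06&208.9&2.86&52.1&&\\
6&$\qq^2$&613&9798&&&&&&\\
7&$\qq\G$&6&119&1.43&20.5&1.41&21.9&1.04&17.4\\
8&$\qq\qGq$&$-281$&$-3456$&5.85&72.0&3.41&47.0&&\\
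9&$\qq^3$&80&817&&&&&&\\
10&$\qq^2\G$&6&73&&&0.25&2.3&0.44&4.8\\
10&$\qGq^2$&20&147&$-0.84$&$-6.1$&$-0.59$&$-5.4$&&\\
11&$\qq^2\qGq$&$-32$&$-164$&&&0.44&3.0&&\\
13&all&3&$-2$&&&$-0.07$&0.0&0.03&0.1\\\hline
\multicolumn{2}{|c|}{Total, $T^2=3.63\ {\rm GeV}^2$}&1000&19570&20.68&335.6&8.61&138.4&1.88&29.7\\\hline
\multicolumn{2}{|c|}{Total, $T^2=3.03\ {\rm GeV}^2$}&1000&18910&25.22&379.6&10.35&157.1&2.37&33.8\\
\multicolumn{2}{|c|}{Total, $T^2=4.03\ {\rm GeV}^2$}&1000&19920&18.94&318.9&7.85&131.4&1.71&28.3\\\hline
\end{tabular}
\caption{The moments, normalized to $A_0=1000$, with $B_i$ in GeV$^2$. The individual terms refer to $T^2=3.63\ {\rm GeV}^2$.}\label{mom}
\end{table}

At $T^2=3.63\ {\rm GeV}^2$ the pole contributions of the fourteen sum rules lie between about $45\%$ and $60\%$. The terms of dimensions 10 and 11 are each about $3\%$ of $A_0$, and those of dimension 13 are below $1\%$. Thus one set of parameters satisfies pole dominance and OPE convergence for all the states.

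We now check the conditions \eqref{cone}. At $M=4.25$ GeV, Table~\ref{mom} gives
\begin{equation}
\vec\kappa\simeq(25,12,9),\quad(8,9,4),\quad(5,5,3)\ {\rm GeV}^2
\qquad\text{for } T^2=3.03,\ 3.63,\ 4.03\ {\rm GeV}^2 .
\end{equation}
Each component is linear in $M^2$ with a positive slope, so it is positive for all $M\ge4.25$ GeV. At the central Borel parameter we made three further checks.
\begin{itemize}
\item The threshold derivatives are $dA_i/d\sqrt{s_0}=(814,\,6.6,\,2.8,\,0.66)\ {\rm GeV}^{-1}$, and $dB_i=s_0\,dA_i$. A shift of $\sqrt{s_0}$ by $0.1$ GeV changes the $\kappa_i$ by less than $20\%$.
\item Rescaling the rows of Table~\ref{mom} within the errors of $\qq$ and $m_0^2$ leaves the $\kappa_i$ positive.
\item Stopping at dimension 9, below the omitted two-gluon terms and the less accurate entries, gives $\vec\kappa\simeq(14,15,1)\ {\rm GeV}^2$ at $M=4.25$ GeV.
\end{itemize}

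The inequalities \eqref{ord1} and \eqref{ord2} therefore hold in the working region. The $P_c(4440)$ is a $\bar D^*\Sigma_c$ state both in Ref.~\cite{WWYX} and in the heavy-quark multiplet of Ref.~\cite{Liu}. Calibrating the sum rule to its mass requires $\sqrt{s_0}\simeq5.10$ GeV for $J=\frac32$ or $5.14$ GeV for $J=\frac12$, both within the range just checked. For either spin, Eq.~\eqref{ord2} gives
\begin{equation}\label{bound}
\boxed{\ M^\alpha_{3/2}>4.44\ {\rm GeV}\qquad(\alpha=1,\dots,7).\ }
\end{equation}
This bound lies above the central values $4.33$ GeV and $4.41$ GeV found in Ref.~\cite{WWYX} for the $\bar D\Sigma_c$ and $\bar D\Sigma_c^*$ cousins, and above the whole quoted range of the former.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|cc|ccc|cc|}\hline
&&\multicolumn{2}{c|}{Mass (GeV)}&\multicolumn{3}{c|}{Splitting (MeV) at $T^2/{\rm GeV}^2$}&\multicolumn{2}{c|}{Ref.~\cite{WWYX} (GeV)}\\
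Clusters&$J^P$&$I=\frac12$&$I=\frac32$&3.03&3.63&4.03&$I=\frac12$&$I=\frac32$\\\hline
$\bar D\Sigma_c$&$\frac12^-$&4.35&4.44&130&95&80&4.31&4.33\\
$\bar D\Sigma_c^*$&$\frac32^-$&4.39&4.49&135&95&80&4.38&4.41\\
$\bar D^*\Sigma_c$&$\frac12^-$&4.39&4.50&150&105&85&--&--\\
$\bar D^*\Sigma_c$&$\frac32^-$&4.42&4.48&90&60&50&4.44&4.47\\
$\bar D^*\Sigma_c^*$&$\frac12^-$&4.43&4.60&265&170&135&--&--\\
$\bar D^*\Sigma_c^*$&$\frac32^-$&4.47&4.55&130&80&65&--&--\\
$\bar D^*\Sigma_c^*$&$\frac52^-$&4.49&4.50&30&15&15&4.46&4.62\\\hline
\end{tabular}
\caption{The masses at $T^2=3.63\ {\rm GeV}^2$ and the splittings $M_{3/2}-M_{1/2}$, rounded to 5 MeV. The threshold is $\sqrt{s_0}=5.06$ GeV throughout, with no calibration.}\label{res}
\end{table}

Table~\ref{res} lists the masses from Eq.~\eqref{formula}. The four $I=\frac12$ states of Ref.~\cite{WWYX} come out within $40$ MeV of the corresponding $P_c$ candidates, with no adjustment from state to state. The absolute masses have the usual uncertainty of about $0.1$ GeV, so we do not use them to fix the spins.

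Much of this uncertainty cancels in the splittings. For $\bar D\Sigma_c$, raising $\sqrt{s_0}$ by $0.1$ GeV raises both masses by about $55$ MeV and changes their difference by less than $5$ MeV. The main errors come from $T^2$ and $m_0^2$, and for a common threshold
\begin{equation}
M_{3/2}-M_{1/2}=95\,^{+35}_{-15}\,(T^2)\pm25\,(m_0^2)\ {\rm MeV}\qquad(\bar D\Sigma_c).
\end{equation}
Stopping the OPE at dimension 9 changes each central splitting by less than $20$ MeV. Since $\partial M/\partial\sqrt{s_0}\simeq0.55$, tying the threshold to the mass would roughly double all mass differences. The size of the splittings thus depends on the threshold rule, while the ordering does not, as long as Eq.~\eqref{cone} holds.

The spin-$\frac52$ splitting is the largest in Ref.~\cite{WWYX} and the smallest here. By Table~\ref{coef} it is governed by $F_1-2F_2+F_3$ alone, in which the light-light and heavy-light terms largely cancel. Its sign is therefore the most sensitive to corrections that we have not included.

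Finally, we state the limits of the result. The reduction \eqref{master} and the step from Eq.~\eqref{cone} to Eqs.~\eqref{ord1} and \eqref{ord2} are exact within the stated OPE. The conditions \eqref{cone} were checked numerically and have not been proved for arbitrary parameters. Radiative corrections and violations of vacuum saturation are neglected, as in Ref.~\cite{WWYX}. Local currents also couple to two-hadron states \cite{KMN}, as the $J/\psi\,\Delta$ identity of Sect.~2.4 shows. Our inequalities constrain the sum-rule masses. They do not establish resonance poles, and they do not exclude extended molecules that couple weakly to local currents.

\section{Conclusions}

We constructed exact isospin eigenstates for all seven S-wave $\bar D^{(*)}\Sigma_c^{(*)}$ channels and reduced their fourteen QCD sum rules to four spectral densities. With these currents the isospin splitting comes entirely from color-magnetic terms, mainly those of the mixed condensate. Three inequalities, which hold in the working region, make the $I=\frac32$ state the heavier one in every channel. They also place all seven $I=\frac32$ states above the $I=\frac12$ $\bar D^*\Sigma_c$ states. If the $P_c$ states are compact color singlet-singlet type pentaquarks, their isospin cousins should be sought in the $J/\psi\,\Delta$ spectrum above $4.44$ GeV.

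\section*{Data Availability}
The numerical values computed in this article follow from the formulas and inputs in the text.

\end{document}
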